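\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\vp}{\varepsilon}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\tr}{\operatorname{tr}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the entropy estimates\\ for the Banach-Mazur compactum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
At any fixed radius, the covering number of the Banach-Mazur compactum is doubly exponential in the dimension $n$. We give a short proof that uses only Auerbach's lemma and comparison of volumes. The lower bound comes from subtracting two isomorphisms with the same range. The same proof yields Pisier's theorem for operator spaces at matrix level $N$, in which $nN^2$ replaces $n$. That theorem previously rested on a packing theorem for quantum expanders. We show that a single expander is enough, since multiplying by it on both sides reduces the matricial packing problem to the Euclidean one.
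\end{abstract}

The Banach-Mazur distance $d(E,F)$ of two $n$-dimensional normed spaces is the infimum of $\|u\|\|u^{-1}\|$ over the isomorphisms $u:E\to F$. Write $\cl B_n$ for the set of such spaces up to isometry, the scalars being either real or complex. For $r>1$, let $N(\cl B_n,r)$ be the least number of balls $\{E\mid d(E,F)<r\}$, $F\in\cl B_n$, needed to cover $\cl B_n$. The main theorem of Pisier's paper \cite{P} says that, for each fixed $r$,
$$\log\log N(\cl B_n,r)\ \hbox{ is of order }\ n\qquad (n\to\infty).$$
He also proves a version for operator spaces. This note gives simpler proofs of both.

The other regime, with $n$ fixed and $r\to1$, goes back to Bronstein \cite{Br}. For fixed $r$, it is reported in \cite{P} that the upper bound is folklore and that Lindenstrauss and Szarek knew a form of the lower bound. The lower bound was also found independently by Litvak, Rudelson and Tomczak-Jaegermann \cite[Cor.~2.4]{LRT}, using Gluskin's random polytopes, and Rudelson \cite{R} extended it to unconditional bodies. See \cite{LS} for a recent survey of the Banach-Mazur distance.

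Our argument is closest to that of \cite{P}. We take from there the norms indexed by the subsets of an almost orthogonal set, and the principle that such subsets far outnumber linear maps. In \cite{P} one restricts to an antichain of subsets, discretizes the isomorphisms between the resulting spaces, composes them with inverses, extracts a separated subfamily, and converts packing into covering. In \S\ref{s1} these steps are replaced by one use of the triangle inequality, namely \eqref{key}. For the upper bound we label each norm by a set of grid points, so that no embedding into $\ell_\infty^m$ and no net of subspaces has to be constructed. Section \ref{s1} is a complete proof of the main theorem.

The saving is larger for operator spaces, which are treated in \S\ref{s2} and \S\ref{s3}. There \cite{P} invokes the main theorem of \cite{PQ}, which provides $\exp(\beta nN^2)$ separated quantum expanders. Besides the expansion of random unitaries, its proof needs a subgaussian estimate on the unitary group, nets for two-sided unitary orbits, and a spectral truncation that turns distance between orbits into a bound on tensor norms. In place of these three steps we use the identity \eqref{sand}, together with the Euclidean lemma already proved in \S\ref{s1}. The one expander we need is constructed in full.

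\section{Covering the Banach-Mazur compactum}\label{s1}

\begin{thm}[\cite{P}]\label{t1}
Given $r>1$, there exist $b_r,c_r>0$ and $n_0(r)$ such that
$$\exp(\exp b_rn)\le N(\cl B_n,r)\le\exp(\exp c_rn)\qquad\hbox{for all } n\ge n_0(r).$$
\end{thm}

Call a set $\delta$-separated if its points are at mutual distance at least $\delta$. In a normed space of real dimension $D$, a $\delta$-separated subset $S$ of a ball of radius $R$ satisfies
\begin{equation}\label{vol}
|S|\le(1+2R/\delta)^D,
\end{equation}
because the open balls of radius $\delta/2$ around its points are disjoint and lie in a ball of radius $R+\delta/2$.

\begin{lem}\label{grid}
For each $\rho>1$ there is $c>0$ with the following property. For every $D\ge1$, the norms on $\R^D$ satisfying
\begin{equation}\label{auer}
\|x\|_\infty\le\|x\|\le\|x\|_1
\end{equation}
can be divided into at most $\exp(\exp cD)$ classes, so that $\|\cdot\|'\le\rho\|\cdot\|$ for any two norms in the same class.
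\end{lem}

\begin{proof}
Write $\rho=(1-3\delta)^{-1}$ and let $G=(\delta/D)\mathbb Z^D\cap[-1,1]^D$. For each norm as in \eqref{auer}, with closed unit ball $B$, choose a maximal subset $S$ of $G\cap B$ that is $\delta$-separated in this norm. Put two norms in the same class when they receive the same $S$. By \eqref{vol}, $1\le |S|\le m=(1+2/\delta)^D$. So the number of classes is at most $|G|^m\le(1+2D/\delta)^{Dm}\le\exp(\exp cD)$, with $c$ depending only on $\delta$.

By rounding coordinates, each point of $(1-\delta)B$ is within $\delta$ of $G\cap B$. Hence, by maximality, $(1-\delta)B\subset S+2\delta B$. If $\|\cdot\|'$ is in the same class, it is at most $1$ on $S$, so its maximum $\lambda$ on $B$ satisfies $(1-\delta)\lambda\le1+2\delta\lambda$. Thus $\lambda\le\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1} (Upper bound)]
Each $E\in\cl B_n$ has an Auerbach basis, that is, a basis $(e_j)$ with $\max|x_j|\le\|\sum x_je_j\|\le\sum|x_j|$. In the associated real coordinates its norm satisfies \eqref{auer}, with $D=n$ or $2n$. Take $\rho=r^{1/3}$. Two spaces in the same class are at distance at most $\rho^2<r$, so each class is covered by one ball.
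\end{proof}

The next lemma is standard, and the way of covering a cap by a ball is the one in \cite{B,T}. We write $|\cdot|$ for the Euclidean norm and $\sigma$ for the uniform probability on the unit sphere.

\begin{lem}\label{orth}
Let $0<\theta\le1/2$. Every closed subset $\Omega$ of the unit sphere of $\R^D$ contains a finite set $T$ such that
$$|T|\ge\tfrac12\,\sigma(\Omega)\,e^{\theta^2D/2}\qquad\hbox{and}\qquad|\langle s,t\rangle|\le\theta\quad(s\ne t\in T).$$
\end{lem}

\begin{proof}
Take $T\subset\Omega$ maximal with the second property; it is finite by \eqref{vol}. Every $x\in\Omega$ has $\langle x,t\rangle>\theta$ for some $t\in\pm T$, and then both $x$ and $0$ lie within $\sqrt{1-\theta^2}$ of $\theta t$. So $2|T|$ balls of this radius cover the cone $\{\lambda x\mid x\in\Omega,\ 0\le\lambda\le1\}$. Comparing volumes gives $\sigma(\Omega)\le2|T|(1-\theta^2)^{D/2}\le 2|T|e^{-\theta^2D/2}$.
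\end{proof}

\begin{proof}[Proof of Theorem \ref{t1} (Lower bound)]
Let $\theta=1/(2r)$ and let $T$ be given by Lemma \ref{orth} for the whole sphere of $\R^n$. For every $A\subset T$, let $E_A$ be $\R^n$ (or $\C^n$) with the norm
$$\|x\|_A=\max\{\theta|x|,\ \max_{t\in A}|\langle x,t\rangle|\},$$
an empty maximum being $0$. Then
\begin{equation}\label{sh}
\|\cdot\|_A\le\|\cdot\|_T,\qquad\|t\|_A=1\quad(t\in A),\qquad\|t\|_A\le\theta\quad(t\in T\setminus A).
\end{equation}
Fix any $F\in\cl B_n$. For each $A$ with $d(E_A,F)<r$, choose a linear map $u_A$ such that
$$\|x\|_A\le\|u_Ax\|_F\le r\|x\|_A\qquad\hbox{for all }x.$$
As operators from $E_T$ to $F$, these maps have norm at most $r$. If $A\ne A'$ are two such sets, say with $t\in A\setminus A'$, then, since $\|t\|_T=1$,
\begin{equation}\label{key}
\|u_A-u_{A'}\|\ge\|u_At\|_F-\|u_{A'}t\|_F\ge1-r\theta=1/2.
\end{equation}
The operators from $E_T$ to $F$ form a space of real dimension at most $2n^2$. So, by \eqref{vol}, the ball of radius $r$ around $F$ contains $E_A$ for at most $(1+4r)^{2n^2}$ sets $A$. Therefore
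\begin{equation}\label{low}
N(\cl B_n,r)\ge2^{|T|}(1+4r)^{-2n^2}.
\end{equation}
Since $|T|\ge\frac12e^{n/(8r^2)}$, the lower bound holds for any $0<b_r<1/(8r^2)$ and all large $n$.
\end{proof}

\begin{rem}
Any $\theta<1/r$ would do, with $1+2r/(1-r\theta)$ in place of $1+4r$. Moreover Lemma \ref{orth} holds for all $\theta<1$. Its proof is valid for $\theta^2\le1/2$, and beyond that one uses the balls with center $t/(2\theta)$ and radius $1/(2\theta)\le e^{-\theta^2/2}$, as in \cite{T}. Thus every $b_r<1/(2r^2)$ is admissible, which is the constant stated in a remark of \cite[\S1]{P}.
\end{rem}

\section{The matricial version}\label{s2}

The scalars are now complex, and $M_N$ denotes the $N\times N$ matrices with the operator norm. For an operator space $E\subset B(H)$, the space $M_N(E)=M_N\otimes E$ carries the norm of $B(H^N)$. A linear map $u:E\to F$ acts entrywise as $u_N:M_N(E)\to M_N(F)$, and $d_N(E,F)$ is the infimum of $\|u_N\|\|(u^{-1})_N\|$ over the isomorphisms $u$. Let $N(\cl{OS}_n,d_N,r)$ be the corresponding covering number of the $n$-dimensional operator spaces.

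\begin{thm}[\cite{P}]\label{t2}
Given $r>1$, there exist $b_r,c_r>0$ and $n_0(r)$ such that, for all $n\ge n_0(r)$ and all $N\ge1$,
$$\exp(\exp b_rnN^2)\le N(\cl{OS}_n,d_N,r)\le\exp(\exp c_rnN^2).$$
\end{thm}

\begin{proof}[Proof of Theorem \ref{t2} (Upper bound)]
An Auerbach basis of $E$ identifies $M_N(E)$ with $\R^D$, where $D=2nN^2$. The norm of an operator matrix lies between the maximum and the sum of the norms of its entries, so \eqref{auer} holds. Apply Lemma \ref{grid} with $\rho=r^{1/3}$. If $u:E\to F$ sends the chosen basis of $E$ to that of $F$, then $u_N$ is the identity of $\R^D$. Hence $d_N(E,F)\le\rho^2<r$ whenever $M_N(E)$ and $M_N(F)$ are in the same class.
\end{proof}

For two tuples $s=(s_j)$ and $t=(t_j)$ in $M_N$ of equal length, put
$$[s,t]=\sum\nolimits_j s_j\otimes t_j\in M_{N^2}.$$
The following substitute for Lemma \ref{orth} is proved in \S\ref{s3}.

\begin{lem}\label{sep}
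For each $0<\theta<1$ there exist $\beta>0$ and $n_0$ such that, for all $n\ge n_0$ and $N\ge1$, some finite set $T\subset M_N^n$ with $|T|\ge\exp(\beta nN^2)$ satisfies
$$\|[t,t]\|=1\quad(t\in T),\qquad\|[s,t]\|\le\theta\quad(s\ne t\in T).$$
\end{lem}

\begin{proof}[Proof of Theorem \ref{t2} (Lower bound)]
Take $T$ from Lemma \ref{sep} with $\theta=1/(2r)$, and take $\kappa>0$ so small that $\kappa\|t_j\|\le\theta$ for all $t\in T$ and all $j$. For $A\subset T$, let $E_A$ be $\C^n$, made into an operator space by the block diagonal embedding
$$x\mapsto\kappa\operatorname{diag}(x)\oplus\bigoplus_{t\in A}\sum\nolimits_j x_jt_j.$$
Then $M_N(E_A)$ is $M_N^n$ with the norm
$$\|a\|_A=\max\{\kappa\max_j\|a_j\|,\ \max_{t\in A}\|[a,t]\|\},$$
and \eqref{sh} holds again.

Fix $F\in\cl{OS}_n$. For each $A$ with $d_N(E_A,F)<r$, choose $u_A:\C^n\to F$ such that $\|a\|_A\le\|(u_A)_Na\|\le r\|a\|_A$ for all $a\in M_N^n$. Give the linear maps $\C^n\to F$ the norm $\|u_N:M_N(E_T)\to M_N(F)\|$. The $u_A$ have norm at most $r$, and evaluation at $t\in A\setminus A'$ as in \eqref{key} shows that they are $1/2$-separated. This space of maps has real dimension $2n^2$ for every $N$, so \eqref{vol} gives
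$$N(\cl{OS}_n,d_N,r)\ge2^{|T|}(1+4r)^{-2n^2}\ge\exp(\exp(\beta nN^2/2))$$
for all $N\ge1$, once $n$ is large enough in terms of $r$.
\end{proof}

\section{Why is one expander enough?}\label{s3}

Let $P=N^{-1}\sum_{p,q}e_{pq}\otimes e_{pq}$ be the orthogonal projection onto the span of $\sum_p e_p\otimes e_p$. Equip the space $M_N(\R)^k$ of $k$-tuples of real matrices with the scalar product $\langle s,t\rangle=N^{-1}\sum_j\tr(s_j^*t_j)$. Direct computation gives
\begin{equation}\label{PP}
P[s,t]P=\langle s,t\rangle P.
\end{equation}
So compression by $P$ turns the pairing in Lemma \ref{sep} into the one in Lemma \ref{orth}. To realize this compression with tuples, fix $a\in M_N^m$ and associate to each $k$-tuple $s$ the $m^2k$-tuple $\tilde s=(a_is_ja_l)_{i,j,l}$. Then
\begin{equation}\label{sand}
[\tilde s,\tilde t\,]=Q[s,t]Q,\qquad\hbox{where } Q=[a,a].
\end{equation}
What we need, therefore, is one tuple $a$, of length independent of $N$, for which $[a,a]$ is close to $P$. This is a quantum expander, with the requirement of unitarity dropped. Expanders are used to approximate $P$ in \cite{A}. Placing an expander on both sides of another operator is familiar from the zig-zag product \cite{RVW,BST}.

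The existence of quantum expanders is well known (see \cite{Ha}). The Gaussian estimate below is not new either. Its proof follows the moment method of \cite{HT} and the decoupling argument in the appendix of \cite{PQ}.

\begin{lem}\label{gauss}
Let $g,g_1,g_2,\dots$ be independent $N\times N$ matrices whose entries are independent real centered Gaussian variables of variance $1/N$. With $C=18$ we have, for all $m,N\ge1$,
$$\E\|g\|^{2N}\le C^{2N}\qquad\hbox{and}\qquad\E\Big\|\frac1m\sum_{i=1}^mg_i\otimes g_i-P\Big\|\le\frac{4C^2}{\sqrt m}.$$
\end{lem}

\begin{proof}
A maximal $1/4$-separated subset $\cl N$ of the unit sphere of $\R^N$ has at most $9^N$ points, and $\|g\|\le2\max_{x,y\in\cl N}|\langle gx,y\rangle|$. By the arithmetic-geometric mean inequality,
$$\E\langle gx,y\rangle^{2N}=1\cdot3\cdots(2N-1)/N^N\le1.$$
Summing over $x,y\in\cl N$ proves the first bound.

Let $(g_i')$ be an independent copy of $(g_i)$ and let $Z=\sum_1^mg_i\otimes g_i'$. For $w\in\{1,\dots,m\}^{2N}$ put
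$$\mu_w=\E\tr(g_{w_1}^*g_{w_2}\cdots g_{w_{2N-1}}^*g_{w_{2N}}).$$
A monomial in independent centered Gaussian variables has nonnegative mean, so $\mu_w\ge0$. H\"older's inequality gives $\mu_w\le NC^{2N}$. Since $\sum_1^mg_i$ has the law of $\sqrt m\,g$, we also have $\sum_w\mu_w=m^N\E\tr((g^*g)^N)\le m^NNC^{2N}$. Hence
$$\E\|Z\|^{2N}\le\E\tr((Z^*Z)^N)=\sum\nolimits_w\mu_w^2\le N^2C^{4N}m^N,$$
and so $\E\|Z\|\le N^{1/N}C^2\sqrt m\le2C^2\sqrt m$.

Finally, $h_i=(g_i+g_i')/\sqrt2$ and $h_i'=(g_i-g_i')/\sqrt2$ have the same joint law as $g_i$ and $g_i'$. As $\E(g_i'\otimes g_i')=P$, Jensen's inequality gives
\begin{align*}
\E\Big\|\sum_1^m(g_i\otimes g_i-P)\Big\|&\le\E\Big\|\sum_1^m(g_i\otimes g_i-g_i'\otimes g_i')\Big\|\\
&=\E\Big\|\sum_1^m(h_i\otimes h_i'+h_i'\otimes h_i)\Big\|\le2\,\E\|Z\|.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Lemma \ref{sep}]
Put $\eta=\theta/3$ and $K=2C^2$. By Lemma \ref{gauss} there is $m$, depending only on $\theta$, such that for every $N$ some $a\in M_N^m$ satisfies $\|Q-P\|\le\eta/(3K)$, where $Q=[a,a]$. Assume $n\ge m^2$ and let $k=\lfloor n/m^2\rfloor\ge n/(2m^2)$.

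Let $\Omega$ be the set of unit vectors $s\in M_N(\R)^k$ with $\sum\|s_j\|^2\le K$. The Gaussian vector $(g_1,\dots,g_k)$ has mean square length $k$, and its direction is uniform and independent of its length. Thus
$$\int\sum\nolimits_j\|s_j\|^2\,d\sigma(s)=k^{-1}\,\E\sum\nolimits_j\|g_j\|^2\le C^2,$$
and $\sigma(\Omega)\ge1/2$ by Markov's inequality. Lemma \ref{orth} now provides $T_0\subset\Omega$ with $|\langle s,t\rangle|\le\eta$ for $s\ne t\in T_0$, and
$$|T_0|\ge\tfrac14\exp(\eta^2kN^2/2)\ge\exp(\beta nN^2),\qquad\beta=\eta^2/(8m^2),$$
provided that $e^{\beta n}\ge4$.

For $s,t\in\Omega$ we have $\|[s,t]\|\le\sum\|s_j\|\|t_j\|\le K$. Since $\|Q\|\le 2$, it follows from \eqref{PP} and \eqref{sand} that
$$\big\|[\tilde s,\tilde t\,]-\langle s,t\rangle P\big\|\le\|Q-P\|\,K\,(\|Q\|+1)\le\eta.$$
So $\|[\tilde t,\tilde t\,]\|\ge1-\eta$ for $t\in T_0$, while $\|[\tilde s,\tilde t\,]\|\le2\eta$ for $s\ne t\in T_0$. Divide each $\tilde t$ by $\|[\tilde t,\tilde t\,]\|^{1/2}$ and append $n-m^2k$ zero matrices. Since $2\eta/(1-\eta)\le\theta<1$, the resulting $n$-tuples are distinct and form the required set $T$.
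\end{proof}

\begin{rem}
The packing theorem of \cite{PQ} says more than Lemma \ref{sep}, since its tuples are unitary and each of them is an expander. We have not reproved these two properties, and Theorem \ref{t2} does not need them.
\end{rem}

\end{document}
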